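# A short proof of the limit theorems for dispersing billiards with infinite cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenci, Pène and Zhang recently obtained stable and central functional limit theorems for the map and the flow of dispersing billiards with infinite cusps. We give a short proof of all these theorems, with the same hypotheses and constants. A cusp excursion is studied to first order only, and decorrelation of the induced map is derived from a bounded variation inequality and area preservation. The proof uses no homogeneity strips, invariant manifolds, holonomies, coupling theorem or point processes.

# Part I. Introduction

## 1. Background on billiards

The ergodic theory of dispersing billiards goes back to Sinai [S]; see [CM] for the classical theory and [DL] for recent methods. A finite cusp slows the decay of correlations [CM07] and changes the normalization in the central limit theorem [BCD]. An infinite cusp makes the invariant measure of the collision map infinite. For certain tables with one such cusp, Lenci [Le] proved hyperbolicity and ergodicity.

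Limit theorems in this setting are due to Lenci, Pène and Zhang [LPZ], whose proof is the only earlier one we know. They expand the motion in a cusp to second order, measure the cells of the return map, and prove distortion bounds on adapted homogeneity strips. They then invoke the exponential mixing theorem of Chernov and Zhang [CZ] and study the point process of long excursions. We use none of their lemmas, nor [CZ].

We consider the same tables. The domain $Q\subset\mathbb R^2$ is connected. Its boundary is a finite union of disjoint $C^3$ curves of nonvanishing curvature, each bounding a convex obstacle. It is bounded except for $\mathcal J\ge1$ cusps, which satisfy the following conditions.

- **(h1)** There are $\beta,\mathfrak c_1,\dots,\mathfrak c_{\mathcal J}>0$ such that, in suitable Cartesian coordinates, the $i$-th cusp is $\{t>\hat t,\ |z|\le\mathfrak f_i(t)\}$, where $\mathfrak f_i(t)=\mathfrak c_i/(\beta t^\beta)$.
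- **(h2)** The axis of each cusp is a trajectory issued transversally from a point of $\partial Q$.

## 2. Limit theorems for the billiard map and flow

The flow $\Phi^t$ on $Q\times\mathbb S^1$ preserves the Lebesgue measure $\nu$. Its mass $|\nu|=2\pi\,\mathrm{Area}(Q)$ is finite exactly when $\beta>1$. The collision map $\mathcal F$ acts on the space $\mathcal M$ of pairs $(r,\varphi)$, where $r$ is arc length and $\varphi$ is the angle of the outgoing velocity with the normal. It preserves the infinite measure $d\mu=\cos\varphi\,dr\,d\varphi$. Put $S_nf=\sum_{k<n}f\circ\mathcal F^k$ and
$$\alpha=\frac{\beta}{\beta+1},\qquad I_b=\int_0^{\pi/2}(\sin v)^b\,dv,$$
$$c_1=\Big(\frac4\beta\sum_i\mathfrak c_i^{1/(\beta+1)}\Big)^{1/\alpha}I_{1/\alpha},\qquad c_2=\Big(2\sum_i\mathfrak c_i\Big)^{1/\beta}\Big(\frac2\beta\Big)^{1/\alpha}I_{1/\beta-1}.$$

For $0<a<1$ and $c>0$, consider the increasing stable Lévy process with
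$$\mathbb E\,e^{-\xi\Delta(t)}=\exp\big(-t\,\Gamma(1-a)(c\xi)^a\big).$$
Equivalently, $\Delta(1)$ has characteristic function $\exp(-|cu|^a\Gamma(1-a)e^{-i\frac{\pi a}2\operatorname{sign}u})$. We call it $\Delta_1$ when $(a,c)=(\alpha,c_1)$, and $\Delta_2$ when $(a,c)=(\beta,c_2)$. Its inverse is $\Delta^{-1}(t)=\inf\{s>0:\Delta(s)\ge t\}$. We write $B$ for an independent standard Brownian motion.

The symbol $\Longrightarrow$ means convergence in distribution as $n\to\infty$, in the uniform topology on every $[0,T]$, under every probability absolutely continuous with respect to $\mu$ (for the flow, $\nu$).

**Theorem 1 (Billiard map).**

(a) The system $(\mathcal M,\mathcal F,\mu)$ is recurrent and ergodic, and $S_nf/n\to0$ almost everywhere for $f\in L^1(\mu)$.

(b) For $f\in L^1(\mu)$, we have $n^{-\alpha}S_{\lfloor nt\rfloor}f\Longrightarrow\big(\int f\,d\mu\big)\Delta_1^{-1}(t)$.

(c) If $f$ is Hölder, compactly supported and centered, then $n^{-\alpha/2}S_{\lfloor nt\rfloor}f\Longrightarrow\sigma_fB_{\Delta_1^{-1}(t)}$ for some $\sigma_f\ge0$.

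**Theorem 2 (Billiard flow).** The flow is ergodic. Let $f\in L^1(\nu)$, and let $g$ be Hölder, compactly supported and centered. There is $\boldsymbol\sigma_g\ge0$ such that the following holds.

(a) If $\beta>1$, then $T^{-1}\int_0^Tf\circ\Phi^s\,ds\to|\nu|^{-1}\int f\,d\nu$ almost everywhere, and
$$n^{-1/2}\int_0^{nt}g\circ\Phi^s\,ds\Longrightarrow\boldsymbol\sigma_gB_t .$$

(b) If $\beta<1$, then
$$n^{-\beta}\int_0^{nt}f\circ\Phi^s\,ds\Longrightarrow\Big(\int f\,d\nu\Big)\Delta_2^{-1}(t),\qquad n^{-\beta/2}\int_0^{nt}g\circ\Phi^s\,ds\Longrightarrow\boldsymbol\sigma_gB_{\Delta_2^{-1}(t)}.$$

These are the five theorems of [LPZ, Section 2]. The Green–Kubo formulas for the variances are obtained in Section 6.

The proof rests on three observations.

1. In a cusp, two linear forms on tangent vectors are monotone up to summable errors. This gives both expansion and distortion control (Lemma 5).
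2. Since area is preserved, correlations count crossings of unstable and stable curves. A growth lemma for densities of bounded variation then suffices for decorrelation. Our rate $e^{-cn^{1/3}}$ is weaker than the exponential rate used in [LPZ], but it is enough for the theorems.
3. One block computation gives the Brownian limit, the stable limit and their independence.

Several ingredients come from earlier work. The inducing scheme, the adiabatic invariant and the exponents in Section 3 are those of [LPZ], which builds on [CM07, BCD]. The flux argument in Corollary 4 is classical [K]. The use of variation follows Rychlik [Ry] and Liverani [Li], who noted that it avoids homogeneity strips for expanding maps. Growth lemmas and families of curves are standard [CM], and the counting in Lemma 7 is in the spirit of [DT]. Crossings are counted as for the currents of [RS]. Lemma 9 is a variant of Sinai's local ergodicity argument [S, LW], and Lemma 12 uses the Murat–Tartar div-curl lemma [Mu]. Approximation by a Markov chain goes back to [BSC]. Section 5 uses Bernstein's blocks, and induction as in [T].

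Apart from elementary billiard geometry and textbook analysis, probability and ergodic theory, we quote only the structure theorem for sets of finite perimeter, stated in Section 4.3.

# Part II. Properties of billiards with infinite cusps

## 3. The corner series

### 3.1. Notation

Take $\hat t$ large. By (h2), a flight that leaves a cusp region $\{t>\hat t\}$ then ends outside all these regions. Let $M$ be the set of collisions outside the cusp regions. After cutting each closed boundary component at one point, we view $M$ as a finite union of open rectangles placed apart in the plane.

Let $R$ be the return time to $M$, let $F=\mathcal F^R$, and let $\tilde\tau$ be the corresponding flow time. We write $\mathbb E$ for expectation under $\mu_M=\mu|_M/\mu(M)$. The constants $C,c>0$ may change from line to line, and $\asymp$ means equality up to such constants. The involution $\iota(r,\varphi)=(r,-\varphi)$ conjugates $F$ to $F^{-1}$.

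Let $K$ be the curvature, $\tau$ the free flight and $\omega$ the direction angle of the velocity. To a tangent vector attach $J=\cos\varphi\,dr$ and $J'=d\omega=K\,dr+d\varphi$. Along an orbit $x_n=\mathcal F^nx$ we have, up to a common sign [CM, Section 2.11],
$$J_{n+1}=J_n+\tau_nJ_n',\qquad J'_{n+1}=J'_n+\mathcal R_{n+1}J_{n+1},\qquad \mathcal R=2K/\cos\varphi. \tag{3.1}$$

A $C^2$ curve is *increasing* if $dr\,d\varphi\ge0$ along it. We then take $J,J'\ge0$. By (3.1), its images are increasing, so $r_n,\varphi_n,\omega_n$ are monotone on it as long as they are smooth.

On increasing curves in $M$, the length $|d\omega|$ is comparable to Euclidean length, and the radius of the wave front $b=J/J'$ is bounded. Flights with an end in $M$ have length at least some $\tau_{\min}>0$. Hence images of these curves under $F$ have slopes in a fixed interval $[c_*,C_*]\subset(0,\infty)$. Moreover, there is $\Lambda_0>1$ such that every collision in $M$ multiplies $J'$ by at least $\Lambda_0$. After $m\ge1$ returns,
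$$\Lambda:=J'/J'_0\ge\Lambda_0^m,\qquad J\ge c\Lambda_0^mJ'_0 . \tag{3.2}$$

### 3.2. The size of an excursion

Let $x\in M$ have $R(x)=N+1\ge2$. The collisions $x_1,\dots,x_N$, called the *corner series*, alternate between the walls of one cusp, whose index we drop. Let $t_n$ be their depths, $D=\max t_n$, and $\theta_n=\arctan|\mathfrak f'(t_n)|$.

Let $v_n$ be the angle of the outgoing velocity with the positive $t$-axis, measured towards the opposite wall, and put $v_0=v_1-2\theta_1$. The angle with the wall is $\gamma_n=v_n-\theta_n\in[0,\pi]$, and $\cos\varphi_n=\sin\gamma_n$. For $1\le n<N$,
$$v_{n+1}=v_n+2\theta_{n+1},\qquad \tau_n=\frac{\mathfrak f(t_n)+\mathfrak f(t_{n+1})}{\sin v_n},\qquad t_{n+1}=t_n+\tau_n\cos v_n. \tag{3.3}$$
Time reversal replaces $t_n$ by $t_{N+1-n}$ and $v_n$ by $\pi-v_{N-n}$. Put
$$\epsilon_n=\frac{2\theta_n}{\sin v_n},\qquad n^*=\min(n,N-n),\qquad \zeta=\frac{\alpha}{2\beta+1}.$$

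**Proposition 3.** Every corner series is finite, and $N$ is bounded if $D$ is. Uniformly as $D\to\infty$:

1. $\epsilon_n\le C/n^*$ and $\epsilon_1\asymp\epsilon_{N-1}\asymp1$;
2. $t_1\asymp t_N\asymp N^\zeta$ and $|v_0|\le C\theta_1$;
3. $N\sim I_{1/\alpha}D^{\beta+1}/\mathfrak c$ and, if $\beta\le1$, $\tilde\tau\sim\frac2\beta I_{1/\beta-1}D$.

*Proof.* If $v_n\le\pi/2$, then $0\le t_{n+1}-t_n\le2\mathfrak f(t_n)\cot\theta_n=2t_n/\beta$. Also $\theta_1\ge\dots\ge\theta_n$, so $v_n\ge(2n-1)\theta_n$ and $\epsilon_n\le C/n$. By time reversal, $t_{n+1}\asymp t_n$ always, and $\epsilon_n\le C/(N-n)$ when $v_n\ge\pi/2$. It follows that $\sin v_{n+1}\asymp\sin v_n$ for $1\le n\le N-2$.

If $t_1\ge2\hat t$, the incoming flight stays in the cusp between depths $t_1/2$ and $t_1$. This gives the first of the bounds
$$|v_0|\le C\theta_1,\qquad|\pi-v_N|\le C\theta_N, \tag{3.4}$$
which is trivial for $t_1<2\hat t$. The second is its time reversal. This proves (1).

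Since $\mathfrak f(t_n)=t_n\tan\theta_n/\beta$, Taylor's formula in (3.3) gives
$$\frac{t_{n+1}}{t_n}=1+\frac{\epsilon_n\cos v_n}\beta+O(\epsilon_n^2),\qquad\frac{\sin v_{n+1}}{\sin v_n}=1+\epsilon_n\cos v_n+O(\epsilon_n^2). \tag{3.5}$$
Thus $\log(t_n^{-\beta}\sin v_n)$ changes by $O(\epsilon_n^2)$ at each step.

In particular, $t_n$ stays bounded along an orbit while $v_n\le\pi/2$, and it decreases afterwards. As $\sum\theta_n\le\pi$, the series is finite, and $N$ is bounded in terms of $D$.

Let $D=t_m$ be large. Then $1<m<N$ by (3.4), and $|v_m-\pi/2|\le2\theta_m\le C/N$. Summing the errors between $n$ and $m$ gives
$$t_n=D(\sin v_n)^{1/\beta}e^{O(1/n^*)}.$$
For $n=1$ and $n=N-1$, this yields $t_1\asymp t_N\asymp D^{\beta/(2\beta+1)}$. For all $1\le n<N$, it yields
$$2\theta_n(\sin v_n)^{1/\alpha}=2\mathfrak cD^{-\beta-1}e^{O(1/n^*)},\qquad \tau_n=\frac D\beta\,2\theta_n(\sin v_n)^{1/\beta-1}e^{O(1/n^*)}.$$
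Sum over $n$. Since $2\theta_n=v_n-v_{n-1}$, we obtain Riemann sums on $[0,\pi]$ with mesh tending to zero. Also $\tau_0+\tau_N\asymp t_1=o(D)$. This proves (3), and (2) follows. ∎

**Corollary 4.** On $M$, as $y\to\infty$, we have $\mu(R>y)\sim(c_1/y)^\alpha$. If $\beta\le1$, then $\mu(\tilde\tau>y)\sim(c_2/y)^\beta$.

*Proof.* An excursion in the $i$-th cusp with $D>t$ crosses the transversal segment at depth $t$ inwards exactly once. The measure of these excursions is therefore the inward flux through that segment, which is $4\mathfrak f_i(t)$. Apply Proposition 3(3) and sum over $i$. ∎

### 3.3. Expansion

For an increasing tangent vector at $x$ and $1\le n<N$, put
$$a_n=\frac{(\beta+1)J_n}{t_n\sin v_n},\qquad u_n=\frac{J'_n}{\sin v_n},\qquad e_n=a_n+u_n .$$

**Lemma 5.** For large $N$, we have $e_n\le Ce_{N-1}/(N-n)$.

*Proof.* Let $1\le n\le N-2$. Up to factors $1+O(\epsilon_n)$, we have $\tau_n=t_n\epsilon_n/\beta$ and $\mathcal R_{n+1}=(\beta+1)\epsilon_n/t_n$. By (3.1) and (3.5),
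$$a_{n+1}=a_n+\alpha^{-1}\epsilon_n(u_n-a_n\cos v_n)+O(\epsilon_n^2e_n),$$
$$u_{n+1}=u_n+\epsilon_n(a_n-u_n\cos v_n)+O(\epsilon_n^2e_n).$$
Up to these errors, $\alpha a_n+u_n$ increases by $\epsilon_n(1-\cos v_n)e_n\ge0$. Adding the two equations and using $1\ge-\cos v_n$, we also get
$$\frac{e_{n+1}}{e_n}\ge1-(1+\alpha^{-1})\epsilon_n\cos v_n-C\epsilon_n^2=\frac{\epsilon_{n+1}}{\epsilon_n}+O(\epsilon_n^2).$$
Moreover $e_{n+1}\ge ce_n$ always, since $J$ and $J'$ increase. So each step multiplies both $\alpha a_n+u_n$ and $e_n/\epsilon_n$ by at least $e^{-C\epsilon_n^2}$.

As $\sum\epsilon_n^2\le C$ and $\epsilon_{N-1}\asymp1$, we obtain $e_n\le Ce_k\le C\epsilon_ke_{N-1}$ for $n\le k<N$. Take $k=\max(n,\lfloor N/2\rfloor)$. ∎

## 4. Properties of the induced dynamical system

### 4.1. Singular curves

Call a nongrazing collision *singular* if the next one does not exist, is grazing, or lies on a vertical side of $M$. There are finitely many points of the first kind, namely those on the axes. The others lie on finitely many strictly decreasing curves, formed by the rays tangent to a given obstacle or aimed at a given point. Hence an increasing curve contains a uniformly bounded number of singular points.

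Let $W\subset M$ be increasing. Its *$m$-pieces* are the maximal arcs whose orbits meet no singular point before the $m$-th return. They cover $W$ up to a countable set. For an $m$-piece $V$ with $L$ collisions, define
$$d\ell=\sum_{n=0}^{L-1}\big(|d\log\tau_n|+|d\log\mathcal R_{n+1}|\big),\qquad w(V)=\sup_V\Lambda^{-1}+\int_V\Lambda^{-1}\,d\ell .$$
Under composition, $\Lambda$ is multiplicative and $d\ell$ is additive. So the weight $w$ is submultiplicative.

**Lemma 6.** An increasing curve has at most $C$ 1-pieces with any given value of $R$. Each satisfies
$$\Lambda\ge cR^{1+\zeta},\qquad w(V)\le CR^{-1-\zeta}\log(2R),\qquad w(V)\le C_R\prod_{n=1}^R\sup_V\cos\varphi_n. \tag{4.1}$$

*Proof.* *Counting.* Removing its singular points splits $W$ into boundedly many arcs. Let $I$ be one that is mapped into a cusp, oriented so that $t_1$ increases. Then $v_0$ decreases. Differentiating (3.3) shows that each $t_n$ increases and each $\gamma_n$ decreases, wherever they are defined.

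Let $I_n\subset I$ be the open set where the first $n$ collisions are nongrazing and in the cusp. Along a component of $I_{n+1}$, the depth $t_{n+1}\le Ct_n$ increases and the angle $\gamma_{n+1}\in(\gamma_n,\pi)$ decreases. So collision $n+1$ persists, transversally, at any right endpoint lying in $I_n$. By induction, every $I_n$ is a terminal subarc of $I$.

Thus $I_N\setminus I_{N+1}$ is an arc. Its image under $\mathcal F^N$ contains boundedly many singular points, which proves the count.

*Bounded $R$.* Here $\log\tau_n$ and $\log K_n$ are bounded and have bounded variation. By (3.1), $\Lambda^{-1}\le C_R\prod\cos\varphi_n$. Since $\varphi_n$ is monotone,
$$\int_V\cos\varphi_n\,|d\log\cos\varphi_n|\le2\sup_V\cos\varphi_n. \tag{4.2}$$
This gives the last bound in (4.1). It remains to prove the first two for large $R=N+1$.

*Large $R$.* Put $s=N^\zeta$ and $\theta=s^{-\beta-1}$. Then $\tau_0\asymp\tau_N\asymp s$, and $\cos\varphi_1,\cos\varphi_N\le C\theta$. With $J'_0=1$, formula (3.1) gives
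$$e_1\ge\frac c{\cos\varphi_1},\qquad J_N\asymp s\theta e_{N-1},\qquad J'_N\ge\frac{c\,\theta J_N}{s\cos\varphi_N},\qquad J'_{N+1}\ge\frac{c\,sJ'_N}{\cos\varphi_{N+1}}.$$
Lemma 5 gives $e_{N-1}\ge cNe_1$. Therefore
$$\Lambda^{-1}\le\frac C{Ns}\cdot\frac{\cos\varphi_1}\theta\cdot\frac{\cos\varphi_N}\theta\cdot\cos\varphi_{N+1}\le\frac C{Ns}.$$
By (4.2), the terms $|d\log\cos\varphi_n|$ with $n=1,N,N+1$ contribute at most $C/(Ns)$ to $w(V)$.

The quantities $t_1,t_{N-1},t_N,\sin v_{N-1}$ are monotone on $V$ and determined by $N$ up to bounded factors. So their logarithms have bounded variation, and in particular $\int_Ve_{N-1}\le C$. The functions $\log\tau_0$, $\log\tau_N$ and $\log K_{N+1}$ have bounded variation too, since $|d\tau_n|\le|dr_n|+|dr_{n+1}|$.

By (3.3), the remaining terms of $d\ell$ add up to at most
$$C\Big(|d\log t_1|+|d\log t_N|+\sum_{n<N}e_n\Big).$$
By Lemma 5, this has integral at most $C\log N$. ∎

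Let $\Theta_m(W)$ be the total weight of the $m$-pieces of $W$. Lemma 6 gives $\Theta_1\le C$.

**Lemma 7.** For each $m$, all sufficiently short increasing curves satisfy $\Theta_m(W)\le Cm\Lambda_0^{-m}$, with $C$ independent of $m$.

*Proof.* Call a 1-piece *light* if $R>L_0$, or if $\sup\cos\varphi_n<\eta$ for some $1\le n\le R$. By (4.1), the light pieces of any curve have total weight at most $\varepsilon$, provided $L_0$ is large and then $\eta$ is small. The $m$-pieces with a light step have total weight at most $mC^{m-1}\varepsilon$. Choose $\varepsilon$ to make this less than $\Lambda_0^{-m}$.

Consider the other $m$-pieces. They have at most $mL_0$ collisions, of bounded depth, and $D\mathcal F$ is bounded there while the next collision has $\cos\varphi\ge\eta/2$. By induction on the collisions, if $W$ is short then all their images are short and satisfy $\cos\varphi\ge\eta/2$. In particular $w(V)\le2\sup_V\Lambda^{-1}$.

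At most $CL$ of these pieces have at most $L$ collisions. To see this, take one with the most collisions. Continue its reflections smoothly to all of $W$, ignoring intervening obstacles. Two nearby rays whose next collisions are both uniformly transversal have nearby next collisions, so the other pieces follow this continuation too. Their endpoints inside $W$ thus come from singular points on at most $L$ increasing curves.

A piece with at least $2^jm$ collisions has a step with $R\ge2^j$. So the total weight is at most
$$\sum_{j\ge0}C\,2^jm\cdot\Lambda_0^{-m}2^{-j(1+\zeta)}\le Cm\Lambda_0^{-m}.\qquad∎$$

### 4.2. The growth lemma

For a measure $\rho\,|d\omega|$ on an increasing curve $W$, put
$$\mathcal Z(W,\rho)=\operatorname{Var}\rho+\int_W|\rho|\,|db| .$$
The variation is taken modulo null sets and includes the jumps to zero at both ends. Thus $\|\rho\|_\infty\le\mathcal Z(W,\rho)$. The image measure $F^n(W,\rho)$ has density $\rho/\Lambda$ on the image of each $n$-piece, and we add $\mathcal Z$ over the pieces.

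**Proposition 8 (Growth lemma).** For all $n\ge0$,
$$\mathcal Z(F^n(W,\rho))\le Ce^{-cn}\mathcal Z(W,\rho)+C\int_W|\rho|\,|d\omega| .$$

*Proof.* Start (3.1) from $(J_0,J'_0)=(b,1)$. The final $J$ and $J'$ are polynomials in $b+\tau_0,\mathcal R_1,\tau_1,\mathcal R_2,\dots$. They have nonnegative coefficients and degree at most one in each variable. Hence
$$|d\log J|,\ |d\log J'|\le d\ell+|db|/\tau_{\min}.$$
The final radius $J/J'$ is bounded, so its differential obeys the same bound up to a constant. The product rule gives, for every $m$-piece $V$,
$$\mathcal Z(F^mV,\rho/\Lambda)\le Cw(V)\,\mathcal Z(W,\rho), \tag{4.3}$$
with $C$ independent of $m$.

By Lemma 7, fix $m$ and $\delta$ such that $C\Theta_m\le1/2$ on curves of length at most $\delta$. Divide a longer curve into intervals of length between $\delta/4$ and $\delta/2$. Cut it at one point of each interval where $|\rho|$ is at most its mean. This adds at most $8\delta^{-1}\int|\rho|\,|d\omega|$ to $\mathcal Z$, and gluing the images back does not increase $\mathcal Z$. Thus
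$$\mathcal Z(F^m(W,\rho))\le\tfrac12\mathcal Z(W,\rho)+C\int|\rho|\,|d\omega|.$$
Iterate, and use $\Theta_1\le C$ for the remaining steps. ∎

The measure $\mu$ is the integral over $r$ of the measures $\cos\varphi\,|d\omega|$ on vertical segments. Applying $F^n$ gives a decomposition
$$\mu=\int dr\sum_W\rho_n\,|d\omega|_W$$
along the images $W$ of the $n$-pieces of these segments. Let $X_n$ be the tangent field of these curves, with $d\omega(X_n)=1$, and let $Y_n=\iota_*X_n$. Define
$$\mathcal Z_n(g)=\int dr\sum_W\mathcal Z(W,g\rho_n),\qquad\|g\|_u=\limsup_n\mathcal Z_n(g),\qquad\|g\|_s=\|g\circ\iota\|_u .$$
Proposition 8 gives $\|1\|_u\le C$ and
$$\|g\circ F^{-n}\|_u\le Ce^{-cn}\|g\|_u+C\|g\|_1. \tag{4.4}$$
The time-reversed inequality holds for $\|g\circ F^n\|_s$.

The product rule gives three further bounds, and their analogues for $\|\cdot\|_s$:

- $\|g\|_u\le C(\|g\|_\infty+\operatorname{Lip}g)$;
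- $\|\prod_jg_j\|_u\le\sum_j(\|g_j\|_u+C)$ if all $|g_j|\le1$;
- $\|1_\square\|_u\le C$ for a coordinate square $\square$, because it meets an increasing curve in one arc.

Below, $\square_y$ is the square of side $\delta$ centered at $y$, and $\bar g(y)$ is the Lebesgue average of $g$ over it. Functions on $M$ are extended by zero.

### 4.3. Crossings of stable and unstable curves

An *unstable arc* is a closed arc or point in $\overline M$ that is a graph with difference quotients in $[c_*,C_*]$. These arcs form a compact space, on which $W\mapsto m_W:=|d\omega|_W$ is weakly continuous. An *unstable family* is a finite measure $\lambda$ on this space. We write $|\lambda|$ for its mass and $m_\lambda=\int m_W\,d\lambda$. Stable arcs and families are their images under $\iota$.

Let $g\ge0$ and take $n$ large. Write $g\rho_n$ as the integral of the indicators of its superlevel sets, which are unions of intervals. The number of intervals integrates to half the variation. We obtain an unstable family $\lambda_g$ with
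$$m_{\lambda_g}=g\mu,\qquad|\lambda_g|\le\|g\|_u.$$
Likewise $h\ge0$ has a stable family $\lambda'_h$.

Two arcs *cross* if they share a point interior to both. Define
$$\mathcal X_m(\lambda,\lambda')=\iint\sum_x\|D_xF^m\|^{-1}\,d\lambda(W)\,d\lambda'(V),$$
where $x$ runs over the interior points of $W$, nonsingular for $F^m$, such that $F^mx$ is interior to $V$. Crossings persist under perturbation, so $\mathcal X_m$ is lower semicontinuous. Moreover,
$$\mathcal X_m(\lambda_g,\lambda'_h)\le C\,\mathbb E[g\cdot h\circ F^m]. \tag{4.5}$$
Indeed, the curves $W$ and $F^{-m}V$ are locally level sets of $r\circ F^{-n}$ and $r\circ F^{n+m}$. Take these two functions as coordinates, and put $\Omega=\cos\varphi\,dr\wedge d\varphi$. The left side becomes
$$\int g\,(h\circ F^m)\,\frac{|\Omega(DF^mX_n,Y_n)|}{\|DF^m\|}\,d\mu,$$
and the fraction is bounded.

To *trim* a family at scale $\delta$, delete from each arc the parts within $C_0\delta$ of its ends. This removes at most $C\delta|\lambda|$ of the mass of $m_\lambda$. Fix $C_0$ so large that an unstable and a stable arc cross whenever their trimmed parts come within $2\delta$ of each other.

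We use the De Giorgi–Federer theorem [AFP, Theorems 3.59 and 3.61]. Let $\partial^eE$ be the set of points where a planar set $E$ has neither density $0$ nor density $1$. If $D1_E$ is a locally finite measure, then $|D1_E|$ is the length measure $\mathcal H^1$ on $\partial^eE$. Up to zero length, $\partial^eE$ is then covered by countably many $C^1$ curves.

**Lemma 9.** The map $F$ is weakly mixing.

*Proof.* Call $E$ *rigid* if $\mu(E\triangle F^{n_k}E)\to0$ for some $n_k\to\infty$. Images of rigid sets under $F$ are rigid.

*Step 1: rigid sets have uniformly bounded perimeter.* Approximate $1_E$ by Lipschitz functions $0\le\phi_j\le1$. Put $g_j=\phi_j\circ F^{-n_k}$ and $h_j=(1-\phi_j)\circ F^{n_k}$, with $k=k(j)$ large. Then $g_j\to1_E$ and $h_j\to1_{M\setminus E}$ in $L^1$. By (4.4), $\|g_j\|_u,\|h_j\|_s\le C$.

Take weak limits $\lambda,\lambda'$ of their families. They have mass at most $C$, with $m_\lambda=\mu|_E$ and $m_{\lambda'}=\mu|_{M\setminus E}$. By (4.5), $\mathcal X_0(\lambda,\lambda')=0$. So on each square $\square_y$ one of the two trimmed measures vanishes, and
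$$\int\min\big(\mu(\square_y\cap E),\mu(\square_y\cap M\setminus E)\big)\,dy\le C\delta^3 .$$
In any compact subset of $M$, for small $\delta$, the set $\{1/3\le\overline{1_E}\le2/3\}$ therefore has $\mu$-measure at most $C\delta$. The functions $\min(1,(3\overline{1_E}-1)_+)$ converge to $1_E$. Their gradients vanish off that set and are bounded by $C/\delta$. Lower semicontinuity of variation gives
$$\int_{M\cap\partial^eE}\cos\varphi\,d\mathcal H^1\le C, \tag{4.6}$$
with one constant for all rigid sets.

*Step 2: rigid sets are unions of rectangles.* Let $\Gamma$ be the part of $M\cap\partial^eE$ with increasing tangent. The singularities of $F^j$ lie on countably many strictly decreasing curves, so they meet $\Gamma$ in zero length. Elsewhere $F^j$ is an injective local diffeomorphism, and it maps $\Gamma$ into $\partial^e(F^jE)$. By (3.2) and (4.6), $\Lambda_0^j\mathcal H^1(\Gamma)\le C$ for all $j$. Hence $\mathcal H^1(\Gamma)=0$.

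Time reversal disposes of the rest of $M\cap\partial^eE$. So $1_E$ is constant on each rectangle.

*Step 3: eigenfunctions.* Suppose $\psi\circ F=e^{i\vartheta}\psi$. The preimage under $\psi$ of a disc is rigid whenever the preimage of its boundary is null. So $\psi$ is constant on each rectangle.

Suppose $\psi$ is invariant and nonconstant. It then splits the boundary components into two classes that no transversal flight within $M$ joins. The two walls of a cusp are in the same class, so a shortest path in $Q$ between the classes exists. It is a segment outside the cusp regions, orthogonal to the boundary at both ends. This is a contradiction, so $F$ is ergodic.

Finally, take a nongrazing collision at depth exactly $\hat t$ whose orbit is otherwise nonsingular until it reaches $M$, in both time directions. All but countably many will do. Some nearby orbits count this collision as a return and others do not. Since $|\psi|$ is a nonzero constant, $e^{i\vartheta}=e^{2i\vartheta}$, so $e^{i\vartheta}=1$. ∎

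Let $\mathcal U=\{g\ge0:\mathbb Eg=1,\ \|g\|_u\le Z_0\}$, and define $\mathcal S$ in the same way with $\|\cdot\|_s$. By (4.4), we can fix $Z_0$ so that every probability density $g$ satisfies $g\circ F^{-n}\in\mathcal U$ for $n\ge C\log(2+\|g\|_u)$.

**Lemma 10.** There are $n_0$ and $\kappa_0>0$ such that $\mathbb E[g\cdot h\circ F^{n_0}]\ge\kappa_0$ for all $g\in\mathcal U$ and $h\in\mathcal S$.

*Proof.* We first prove the following claim.

> For each $\kappa>0$ there are $m$ and $\kappa'>0$ with this property. If $g_k\in\mathcal U$, $h_k\in\mathcal S$, and all weak limits of $h_k\mu$ dominate $\kappa\mu$, then $\liminf\mathbb E[g_k\cdot h_k\circ F^m]\ge\kappa'$.

The limit families lie in the compact set of pairs with $|\lambda|,|\lambda'|\le Z_0$, $m_\lambda(\overline M)=\mu(M)$ and $m_{\lambda'}\ge\kappa\mu$. By (4.5) and semicontinuity, it suffices to make $\mathcal X_m$ positive on this set.

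Let $W$ be an unstable arc such that $\lambda'$-almost no arc crosses $F^mW$. Let $\Gamma$ be a finite disjoint union of compact arcs inside the open pieces of $F^mW$. For small $\delta$, almost all trimmed stable arcs avoid the $\delta$-neighborhood of $\Gamma$. Hence
$$c\kappa\delta\int_\Gamma\cos\varphi\,|dr|\le C\delta Z_0 .$$
By (3.2), $W$ has length at most $CZ_0\Lambda_0^{-m}/\kappa$. But $\lambda$ gives positive measure to the arcs of length at least $\mu(M)/(2Z_0)$. The claim follows for large $m$.

By Lemma 9, there are $n_k\to\infty$ such that $\phi\circ F^{n_k}\to\mathbb E\phi$ weakly for all $\phi\in L^2$. Take arbitrary $g_k\in\mathcal U$ and $h_k\in\mathcal S$. Apply the claim with $\kappa=1$ to $g_k$ and $\phi\circ F^{n_k}$, for each Lipschitz probability density $\phi$. It shows that all weak limits of $(g_k\circ F^{-n_k-m})\mu$ dominate $\kappa'\mu$.

The time-reversed claim now gives
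$$\liminf\mathbb E[g_k\cdot h_k\circ F^{n_k+m+m'}]\ge\kappa''>0.$$
Here $m,m',\kappa''$ do not depend on the sequences. So $n_0=n_k+m+m'$ works for large $k$. ∎

### 4.4. Decay of correlations for the induced system

Put $\varpi(\delta)=e^{-\sqrt{\log(1/\delta)}}$. A bounded function $\psi$ on $M$ is *tame* if, for some $C,c>0$,
$$\int|\psi(x+y)-\psi(x)|\,dx\le C\varpi(\delta)^c\qquad\text{whenever }|y|\le\delta<1 .$$
Hölder functions are tame. For a flow observable $g$, put $U_g=\int_0^{\tilde\tau}g\circ\Phi^s\,ds$.

**Lemma 11.** The fields $X_n,Y_n$ converge in $L^\infty$ to tame fields $X,Y$. The functions $e^{-\xi R}$ and $e^{-\xi\tilde\tau}$ are tame, uniformly in $\xi\in[0,1]$. If $g$ is Hölder and supported outside the cusp regions, then $U_{|g|}$ is bounded and $U_g$ is tame.

*Proof.* It suffices to treat horizontal and vertical $y$. Put $k=\lfloor c_0\sqrt{\log(1/\delta)}\rfloor$ and $L=e^k$. By Corollary 4, outside a set of $\mu$-measure $CkL^{-\alpha}$, the first $k$ return times are at most $L$.

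Horizontal and vertical segments are increasing. By Lemma 6, each has at most $(CL)^k$ $k$-pieces with such return times. On each piece, the coordinates of the at most $kL$ collisions are monotone, with range at most $CL$. For small $c_0$, the number of pieces and the sum of all these variations are at most $e^{Ck^2}\le\delta^{-1/4}$.

Apply Markov's inequality and the bound $\mathrm{Leb}(A)\le C\mu(A)^{1/2}$. Outside a set of Lebesgue measure $Ce^{-ck}$, the points $x$ and $x+y$ lie in one such piece, and their corresponding collisions are $\sqrt\delta$-close. The same holds for backward orbits.

For these $x$, the values of $R$ agree, and those of $\tilde\tau$ and $U_g$ differ by at most $CL^C\delta^c$. Also $U_{|g|}$ is bounded, since only the first and last flights of an excursion meet the support of $g$.

Finally, $dr(X_n)=(2K+\cos\varphi/b^-)^{-1}$, where $b^-\ge\tau_{\min}$ is the radius of the incoming front. It is obtained from the bounded radius at $F^{-k}x$ by composing maps $b\mapsto b+\tau$ and $b\mapsto(b^{-1}+\mathcal R)^{-1}$. These are 1-Lipschitz in each of $b$, $\tau$ and $1/\mathcal R$. At collisions in $M$ they contract $b$ by $\Lambda_0^{-2}$. Thus $X_n$ converges, and outside the exceptional set
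$$|X(x+y)-X(x)|\le C\Lambda_0^{-2k}+CL^C\sqrt\delta .$$
Time reversal gives the statement for $Y$. ∎

Let $\chi$ be the Lebesgue density of $\mu_M$. Put $d\bar\mu=\bar\chi(y)\,dy$ and
$$\phi_y=\frac{1_{\square_y}}{\mu_M(\square_y)},\qquad Ag(y)=\mathbb E[g\phi_y]=\frac{\overline{g\chi}}{\bar\chi}(y).$$
Then $\bar\mu$ is a probability, and $\int\phi_y\,d\bar\mu(y)=1$ on $M$.

**Lemma 12.** If $|g|,|h|\le1$ and $\|g\|_u,\|h\|_s\le Z$ with $Z\ge1$, then
$$\Big|\mathbb E[gh]-\int Ag\,Ah\,d\bar\mu\Big|\le CZ\varpi(\delta)^c .$$

*Proof.* Let $U,V$ be planar vector fields bounded by $1$ and supported in a fixed bounded set. Suppose their divergences are measures of mass at most $Z$. We claim that
$$\Big|\int\det(U,V)-\int\det(\bar U,\bar V)\Big|\le C\sqrt{Z\delta}. \tag{4.7}$$
The convolution of $\operatorname{div}U$ with a Gaussian of width $1/L$ has $L^1$ norm at most $Z$ and supremum at most $CL$. Hence $\int_{|\xi|\le L}|\xi\cdot\hat U|^2\le CZL$, and likewise for $V$.

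Now use Plancherel's identity and the inequality $|\xi||\det(p,q)|\le|\xi\cdot p||q|+|p||\xi\cdot q|$. The shell $L/2\le|\xi|\le L$ contributes at most $C\min(1,\delta L)\sqrt{Z/L}$ to (4.7). Summing over dyadic $L$ proves the claim.

Integration by parts along the curves $W$ shows that $\operatorname{div}(g\chi X_n)$ has mass at most $C\mathcal Z_n(g)$. So $\operatorname{div}(g\chi X)$ and $\operatorname{div}(h\chi Y)$ have mass at most $CZ$.

On $M$ we have $|\det(X,Y)|\asymp1$. For small $\eta>0$, put
$$\psi_0=\frac{1_M}{\det(X,Y)\max(\chi,\eta)},$$
and let $\psi$ be a smooth mollification of $\psi_0$ at scale $\delta^{1/4}$. Apply (4.7), after normalization, to $\psi g\chi X$ and $h\chi Y$. The error is at most $C\eta^{-1}(Z\delta^{3/4})^{1/2}$.

By Lemma 11, taking $\psi X$ and $Y$ out of the averages, and replacing $\psi$ by $\psi_0$, costs at most $C\eta^{-2}\varpi(\delta)^c$. Hence
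$$\Big|\int_M\frac{gh\chi^2-\overline{g\chi}\;\overline{h\chi}}{\max(\chi,\eta)}\Big|\le CZ\eta^{-2}\varpi(\delta)^c .$$
Since $\|\chi-\bar\chi\|_{L^1}\le C\delta$, this integral differs from the quantity in the lemma by $O(\eta+\delta/\eta)$. Take $\eta=\varpi(\delta)^{c/3}$. ∎

**Proposition 13.** Let $\psi_1,\dots,\psi_k$ be uniformly tame, with $|\psi_j|\le1$. If $n_j\le0$ for $j\le l$ and $n_j\ge n$ for $j>l$, then
$$\Big|\operatorname{Cov}\Big(\prod_{j\le l}\psi_j\circ F^{n_j},\prod_{j>l}\psi_j\circ F^{n_j}\Big)\Big|\le Cke^{-cn^{1/3}} .$$

*Proof.* First take real $g,h$ as in Lemma 12, with $\mathbb Eh=0$. Put $h_n=A(h\circ F^n)$, so that $\int h_n\,d\bar\mu=0$.

For $y\in M$ we have $\|\phi_y\|_u,\|\phi_y\|_s\le C\delta^{-3}$. By Lemma 10 there is $m\asymp\log(1/\delta)$ such that
$$p(x,y):=\mathbb E[\phi_x\cdot\phi_y\circ F^m]\ge\kappa_0\qquad(x,y\in M).$$
The kernel $p$ is doubly stochastic for $\bar\mu$, and $\bar\mu(M^c)\le C\delta$.

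Let $s=\operatorname{sign}h_{n+m}$. The function $\bar s=\int s(x)\phi_x\,d\bar\mu(x)$ on $M$ is $C/\delta$-Lipschitz, so $\|\bar s\circ F^{-m}\|_u\le C$. Lemma 12 gives
$$\|h_{n+m}\|_{L^1(\bar\mu)}=\mathbb E[\bar s\circ F^{-m}\cdot h\circ F^n]=\iint s(x)p(x,y)h_n(y)\,d\bar\mu\,d\bar\mu+O(Z\varpi(\delta)^c).$$
Subtracting $\kappa_01_{M\times M}$ from $p$ changes the double integral by $O(\delta)$ and leaves a nonnegative kernel. Therefore
$$\|h_{n+m}\|_{L^1(\bar\mu)}\le(1-\kappa_0/2)\|h_n\|_{L^1(\bar\mu)}+CZ\varpi(\delta)^c .$$
Iterate, apply Lemma 12 to $g$ and $h\circ F^n$, and choose $\log(1/\delta)=n^{2/3}$. We obtain
$$|\operatorname{Cov}(g,h\circ F^n)|\le CZe^{-cn^{1/3}}. \tag{4.8}$$
By linearity, this extends to complex and noncentered functions.

Now replace each $\psi_j$ by its average $\bar\psi_j$ at scale $e^{-c'n}$, with $c'$ small. The error is at most $Cke^{-c\sqrt n}$. By (4.4), $\|\bar\psi_j\circ F^{-i}\|_u$ and $\|\bar\psi_j\circ F^i\|_s$ are bounded for $i\ge n/3$. Assign a third of the gap to each product, and apply (4.8) with $Z=Ck$ to the remaining third. ∎

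### 4.5. Correlations for the return time

**Lemma 14.** There is $\eta>0$ such that $\mu(R>y,\ R\circ F^k>y)\le C\mu(R>y)^{1+\eta}$ for all $k\ge1$ and large $y$. If $\beta\le1$, the same holds for $\tilde\tau$.

*Proof.* Put $E=\{R>y\}$ and $s=y^\zeta$, so that $\mu(E)\asymp s^{-2\beta-1}$. By Proposition 3(2), a ray in $E$ makes an angle at most $Cs^{-\beta-1}$ with the axis of its cusp. It starts in the strip $|z|\le Cs^{-\beta}$.

Let $W_r$ be the part of the vertical segment at $r$ with such angles. On it, $\cos\varphi\le|dz/dr|+Cs^{-\beta-1}$. Integrating over the base points in the strip gives $\int\mathcal Z(W_r,\cos\varphi)\,dr\le Cs^{-\beta}$.

By Lemma 6, the pieces of $W_r$ in $E$ have total weight at most $Cs^{-1}\log y$. So (4.3) and Proposition 8 give
$$\mathcal Z_k(1_{F^kE})\le Cs^{-\beta-1}\log y\qquad(k\ge1).$$
On any increasing curve, $E$ has $|d\omega|$-measure at most $Cs^{-\beta-1}$. As $\mathcal Z$ bounds the density,
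$$\mu(E\cap F^kE)\le Cs^{-2\beta-2}\log y\le C\mu(E)\,s^{-1}\log y.$$
Finally, $\{\tilde\tau>y\}\subset\{R>cy^{\beta+1}\}$ when $\beta\le1$, and these sets have comparable measures. ∎

# Part III. Proofs of the limit theorems

## 5. A joint limit theorem for the induced map

Let $(\Upsilon,a,c_0,\Delta)$ be $(R,\alpha,c_1,\Delta_1)$ or, if $\beta<1$, $(\tilde\tau,\beta,c_2,\Delta_2)$. Let $\psi$ be real, tame and centered. For a real parameter $n\to\infty$, put
$$B_n(t)=n^{-1/2}\sum_{k<\lfloor\mu(M)nt\rfloor}\psi\circ F^k,\qquad T_n(t)=n^{-1/a}\sum_{k<\lfloor\mu(M)nt\rfloor}\Upsilon\circ F^k .$$
By Proposition 13, the series
$$\sigma(\psi)^2=\sum_{k\in\mathbb Z}\int_M\psi\cdot\psi\circ F^k\,d\mu \tag{5.1}$$
converges absolutely.

**Proposition 15.** Under every probability $P\ll\mu_M$, the pair $(B_n,T_n^{-1})$ converges in distribution to $(\sigma(\psi)B,\Delta^{-1})$, locally uniformly, with $B$ and $\Delta$ independent.

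*Proof.* By approximation in total variation, we may assume that $P$ has a Lipschitz density.

*One block.* Fix $u\in\mathbb R$ and $\xi>0$, and put $h=1-\exp(-\xi n^{-1/a}\Upsilon)$. Corollary 4 and integration by parts give
$$\mathbb Eh\sim\frac{\Gamma(1-a)(c_0\xi)^a}{\mu(M)n}.$$
Take $y=n^{(1-\varepsilon)/a}$ with $\varepsilon$ small. By Lemma 14, for some $\eta'>0$ and all $k\ge1$,
$$\mathbb E[h\cdot h\circ F^k]\le\mu_M(\Upsilon>y,\ \Upsilon\circ F^k>y)+2\xi n^{-\varepsilon/a}\,\mathbb Eh\le Cn^{-1-\eta'}.$$
Let $p=\lfloor n^{\varepsilon'}\rfloor$ with $0<\varepsilon'<\min(\eta',1/4)$, and put $\Sigma=\sum_{k<p}\psi\circ F^k$. Bonferroni's inequalities and Taylor's formula give
$$\begin{aligned}\mathbb E\Big[e^{iu\Sigma/\sqrt n}\prod_{k<p}(1-h\circ F^k)\Big]&=1-\frac{u^2\,\mathbb E\Sigma^2}{2n}-p\,\mathbb Eh+O\big(p^3n^{-3/2}+p^2n^{-1-\eta'}\big)\\&=1-\frac p{\mu(M)n}\Big(\frac{u^2\sigma(\psi)^2}2+\Gamma(1-a)(c_0\xi)^a+o(1)\Big).\end{aligned}\tag{5.2}$$

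*Finite-dimensional distributions.* Fix $0=t_0<\dots<t_l$. Divide each corresponding range of indices into blocks of length $p$, each preceded by a gap of length $\lfloor\sqrt p\rfloor$. This leaves $o(n)$ indices outside the blocks. They contribute $o(1)$ in probability to $B_n$, because correlations are summable, and to $T_n$, because $\mathbb Eh=O(1/n)$.

By Lemma 11 and Proposition 13, the expectation of the product of the density and all block factors factorizes, with error $O(n^2e^{-cp^{1/6}})$. By (5.2), the joint Fourier–Laplace transform of the increments of $(B_n,T_n)$ therefore tends to
$$\prod_j\exp\Big(-(t_j-t_{j-1})\big(\tfrac12u_j^2\sigma(\psi)^2+\Gamma(1-a)(c_0\xi_j)^a\big)\Big).$$
This is the transform of the increments of the independent pair $(\sigma(\psi)B,\Delta)$.

*Uniform convergence.* Put $d_j=e^{-cj^{1/3}}$. By Proposition 13, a fourfold correlation of $\psi$ with successive gaps $i,j,k$ is at most $C\min(d_i,\ d_k,\ d_j+d_id_k)$. Summing gives $\mathbb E(\sum_{k<m}\psi\circ F^k)^4\le Cm^2$. By Kolmogorov's criterion, the linear interpolations of $B_n$ are tight.

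By Skorokhod's representation, we may then assume that, almost surely, $B_n$ converges locally uniformly and $T_n$ converges at all rational times. Each $T_n$ is nondecreasing, and $\Delta$ is strictly increasing and unbounded. Hence $T_n^{-1}$ converges pointwise to the continuous function $\Delta^{-1}$. By monotonicity, the convergence is locally uniform. ∎

## 6. Limit theorems for the map and the flow

*Proof of Theorems 1 and 2.* By Proposition 3 and time reversal, the map is a tower over $F$ with height $\Upsilon=R$, and the flow is a suspension over $F$ with roof $\Upsilon=\tilde\tau$. Both are therefore recurrent and, by Lemma 9, ergodic. Birkhoff's theorem gives Theorem 1(a) and the first assertion of Theorem 2(a).

Write $A_uf$ for $S_{\lfloor u\rfloor}f$ or for $\int_0^uf\circ\Phi^s\,ds$, and put $U_f=A_\Upsilon f$ on $M$. Then $\int_MU_f\,d\mu$ is the integral of $f$. For $x\in M$, the integer $\mathcal N=\mu(M)nT_n^{-1}(t)$ counts the excursions begun before time $n^{1/a}t$. Hence
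$$\Big|A_{n^{1/a}t}f-\sum_{k<\mathcal N}U_f\circ F^k\Big|\le\max_{k<\mathcal N}U_{|f|}\circ F^k. \tag{6.1}$$

*Integrable observables.* By Birkhoff's theorem, $m^{-1}\sum_{k<m}U_f\circ F^k\to\int f/\mu(M)$ and $\max_{k<m}U_{|f|}\circ F^k=o(m)$, almost surely. By (6.1), uniformly on $[0,T]$ and in probability,
$$n^{-1}A_{n^{1/a}t}f-T_n^{-1}(t)\int f\longrightarrow0.$$
Proposition 15 gives the limit $\Delta^{-1}(t)\int f$.

*Centered Hölder observables.* Choose $\hat t$ so that the support of $f$ avoids the cusp regions. For the map, $U_f=f$. In both cases $U_f$ is tame and centered, and $U_{|f|}$ is bounded, by Lemma 11. With $\psi=U_f$, formula (6.1) gives
$$n^{-1/2}A_{n^{1/a}t}f=B_n(T_n^{-1}(t))+O(n^{-1/2}).$$
By Proposition 15, this converges to $\sigma(U_f)B_{\Delta^{-1}(t)}$.

Replacing $n$ by $n^a$ yields the limits in Theorem 1(b), (c) and Theorem 2(b). In the notation (5.1), $\sigma_f=\sigma(f)$ and $\boldsymbol\sigma_g=\sigma(U_g)$.

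*Finite area.* If $\beta>1$, define $T_n$ with $\Upsilon=\tilde\tau$ and $a=1$. Since $\int_M\tilde\tau\,d\mu=|\nu|$, Birkhoff's theorem gives $T_n^{-1}(t)\to t/|\nu|$ locally uniformly. Proposition 15, applied with $\Upsilon=R$, gives the convergence of $B_n$. So (6.1) yields the limit in Theorem 2(a), with $\boldsymbol\sigma_g^2=\sigma(U_g)^2/|\nu|$.

*General initial distributions.* So far the initial point was in $M$. Take an absolutely continuous probability on the whole phase space. The first visit to $M$ occurs at an almost surely finite time, and its law is absolutely continuous with respect to $\mu_M$. Restarting there changes the rescaled process by a vanishing additive term and a vanishing time shift. All the limits have continuous paths, so they are unaffected. ∎

**Remark 16.** The proof also covers the flow for $\beta=1$, which is excluded in [LPZ]. Replace $n^{1/a}$ by $n\log n$ in Sections 5 and 6, and take $y=n^{1-\varepsilon}$. Corollary 4 gives $\mathbb Eh\sim c_2\xi/(\mu(M)n)$, where $c_2=4\pi\sum_i\mathfrak c_i$, and the rest is unchanged. Thus Theorem 2(b) holds with $n/\log n$ in place of $n^\beta$ and with $\Delta_2(t)=c_2t$.
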